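\documentclass[reqno,11pt,centertags]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bE}{{\mathbf{E}}}
\newcommand{\fT}{{\mathfrak{T}}}
\newcommand{\pd}{{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
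\newtheorem{example}[theorem]{Example}

\title{The exact pointwise Remez inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrievskii's problem asks how large a polynomial of degree $n$ can be at a given point of $[-1,1]$ if it is bounded by $1$ on a subset of measure $2-2\delta$. Eichinger and Yuditskii gave the answer up to a bounded factor. We solve the problem exactly for $n\ge \pi/(2\delta^2)+C$: the maximum is attained on one of $n+1$ explicit polynomials of Chebyshev and Akhiezer. This threshold is sharp up to the value of the absolute constant $C$. We also prove two-sided bounds with sharp constants for all $n$, and show that a single switching point on each side of the origin separates the Chebyshev regime from the Akhiezer regime.
\end{abstract}

\section{Introduction}

The following pointwise version of the Remez problem is due to V.~Andrievskii; see \cite{EY} for its history and \cite{And} for related estimates.

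\begin{problem}\label{prob}
For $\delta\in(0,1)$, $n\ge1$ and $x\in[-1,1]$ find
\[
L_{n,\delta}(x)=\sup\big\{|P(x)|:\ \deg P\le n,\ \ |\{t\in[-1,1]:|P(t)|\le1\}|\ge2-2\delta\big\},
\]
where $|\cdot|$ stands for the Lebesgue measure of a set.
\end{problem}

Let $\fT_n$ be the Chebyshev polynomial of the first kind. Two competitors are classical.
\begin{enumerate}
\item The \emph{Remez polynomials} $\fT_n\big(\frac{\delta\pm x}{1-\delta}\big)$ are bounded by $1$ on a single interval of length $2-2\delta$. They are extremal at $x=\pm1$ \cite{Remez}, so in the proofs we assume $|x|<1$.
\item The polynomial $\fT_m\big(\frac{1+\delta^2-2x^2}{1-\delta^2}\big)$ is bounded by $1$ on $[-1,1]\setminus(-\delta,\delta)$. For small $\delta$ it does better near the origin.
\end{enumerate}
Both belong to a family studied by Akhiezer \cite{Akh}, \cite[Chapter 10]{AkhEll}. We write $G_E(z,y)$ for the Green function of $\overline\bbC\setminus E$, extended by zero to $E$, and put $G_E(z)=G_E(z,\infty)$. The equilibrium measure of $E$ is $\mu_E$.

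\begin{definition}
For $|\alpha|<1-\delta$ let $E(\alpha,\delta)=[-1,1]\setminus(\alpha-\delta,\alpha+\delta)$. The \emph{Akhiezer polynomial} $A_{n,\alpha,\delta}$ is the polynomial of degree at most $n$, bounded by $1$ on $E(\alpha,\delta)$, which has the largest values in the gap. The equilibrium mass $\omega=\omega(\alpha)$ of the left interval increases from $0$ to $1$ with $\alpha$, and we use it as a parameter:
\[
F(\omega,x)=G_{E(\alpha,\delta)}(x),\qquad F(0,x)=G_{[-1+2\delta,1]}(x),\qquad F(1,x)=G_{[-1,1-2\delta]}(x).
\]
The \emph{upper envelope} of this family is $\Phi_\delta(x)=\max_{0\le\omega\le1}F(\omega,x)$.
\end{definition}

If $\omega=j/n$, then $\cosh nF(\omega,\cdot)$ coincides in the gap with a polynomial of degree $n$. It is a Remez polynomial for $j=0,n$ and an Akhiezer polynomial otherwise; \eqref{eq:Gamma} and \eqref{eq:omega} below give it in terms of elliptic functions. Consequently,
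\begin{equation}\label{eq:trivial}
L_{n,\delta}(x)\ge\max_{0\le j\le n}\cosh nF(j/n,x).
\end{equation}

The main theorem of Eichinger and Yuditskii \cite[Theorem 1.5]{EY} states that
\begin{equation}\label{eq:EY}
\log2L_{n,\delta}(x)=n\Phi_\delta(x)+O(1),\qquad n\to\infty,
\end{equation}
with $o(1)$ in place of $O(1)$ where the envelope is given by a single interval. We know of no later improvement. For a \emph{fixed} set of several intervals the bounded term does not tend to zero in general: Christiansen, Simon and Zinchenko \cite{CSZ} proved that it is asymptotically almost periodic. We will see that in Problem \ref{prob} it disappears, because the gap can adjust its position.

In \cite{EY}, formula \eqref{eq:EY} is deduced from the assertion \cite[Theorem 1.3]{EY} that a Remez or an Akhiezer polynomial is always extremal. Example \ref{ex} shows that this assertion, as stated in the arXiv version, fails for $n=3$. We therefore do not use it. We prove it for large $n$ in Proposition \ref{prop:reduction}, and our results give an independent proof of \eqref{eq:EY}.

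We begin with the envelope. Let $\delta_*=0.543689\ldots$ be the root of $\delta^2(1+\delta)=1-\delta$. It was shown in \cite[Corollary 4.3]{EY} that two intervals do better than one at some points if $\delta<\delta_*$, and the shape of the envelope was observed numerically in \cite[Example 4.5]{EY}.

\begin{theorem}\label{thm:envelope}
There is $x_s=x_s(\delta)\in[0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] If $|x|\ge x_s$, then $\Phi_\delta(x)=F(1,|x|)$.
\item[(ii)] If $|x|<x_s$, then $F(\cdot,x)$ attains its maximum at a unique point $\omega_x$. One has $0<\omega_x<1$ and
$\sigma(x):=-\frac12\pd_\omega^2F(\omega_x,x)>0$, and $\omega_x$ is real analytic and strictly increasing in $x$.
\item[(iii)] $x_s=0$ if and only if $\delta\ge\delta_*$.
\end{enumerate}
Moreover, $\Phi_\delta$ is even, nondecreasing on $[0,1]$, and $\Phi_\delta\ge\artanh\delta$.
\end{theorem}

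The next estimate holds without any restriction on the parameters.

\begin{theorem}\label{thm:bounds}
For all $n\ge1$, $\delta\in(0,1)$ and $x\in[-1,1]$,
\begin{equation}\label{eq:bounds}
n^2\Phi_\delta(x)^2-\frac{\pi^2}4\le\big(\operatorname{arccosh}L_{n,\delta}(x)\big)^2\le n^2\Phi_\delta(x)^2 .
\end{equation}
The upper bound is attained, and $\pi^2/4$ cannot be replaced by a smaller constant.
\end{theorem}

Our main result says that \eqref{eq:trivial} is an equality, and from which degree on.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $\delta\in(0,1)$ and
$n\ge\frac{\pi}{2\delta^2}+C$,
\begin{equation}\label{eq:exact}
L_{n,\delta}(x)=\max_{0\le j\le n}\cosh nF(j/n,x),\qquad x\in[-1,1].
\end{equation}
On the other hand, \eqref{eq:exact} fails at $x=0$ for every odd $n$ with $3\le n\le\frac{\pi}{2\delta^2}-C$.
\end{theorem}

Let $\|t\|$ denote the distance from $t$ to the nearest integer.

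\begin{corollary}\label{cor}
If $|x|\ge x_s$, in particular for every $x$ if $\delta\ge\delta_*$, then $L_{n,\delta}(x)=\fT_n\big(\frac{\delta+|x|}{1-\delta}\big)$ for all $n$. If $|x|<x_s$, then
\begin{equation}\label{eq:asymp}
\log2L_{n,\delta}(x)=n\Phi_\delta(x)-\frac{\sigma(x)\|n\omega_x\|^2}{n}+O(n^{-2}),\qquad n\to\infty.
\end{equation}
If $\delta<\delta_*$, then $L_{2m,\delta}(0)=\fT_m\big(\frac{1+\delta^2}{1-\delta^2}\big)$ for all $m$.
\end{corollary}

The constant $C$ comes from a compactness argument, and we give no numerical value for it. Below the threshold we have in general only \eqref{eq:trivial} and \eqref{eq:bounds}, and we do not know whether the extremal set always has at most two components.

\section{Preliminaries}

The sharp Remez inequality on the circle \cite{TY} and the results of \cite{EY} were obtained by deforming comb domains. We keep the vector fields of \cite{EY} as a source of necessary conditions (Lemma \ref{lem:variation}), but the main work is done by two convexity properties. The Green function is convex in the position of any gap which contains neither $x$ nor $\infty$ (Lemma \ref{lem:slide}), and $F^2+\pi^2\omega^2$ is convex in $\omega$ (Lemma \ref{lem:convex}).

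\subsection{Extremal polynomials}

The following description goes back to Akhiezer; see \cite{SY} and \cite[Theorems 3.4, 3.8 and Proposition 3.7]{CSZ}.

\begin{theorem}\label{thm:structure}
Let $E\subset\bbR$ be a finite union of nondegenerate compact intervals and $x\in\bbR\setminus E$. Let $P$ maximize $P(x)$ among real polynomials of degree at most $n$ bounded by $1$ on $E$, and suppose $P(x)>1$. Then $d=\deg P$ equals $n$ or $n-1$, the set $\hat E=P^{-1}([-1,1])$ is real, and
\[
P(x)=\cosh\big(d\,G_{\hat E}(x)\big).
\]
The set $P^{-1}((-1,1))$ consists of $d$ open intervals, each of $\mu_{\hat E}$-measure $1/d$. None of them meets the gap of $E$ containing $x$. At most one meets the complement of the convex hull of $E$, and none does if $d=n-1$.
\end{theorem}

We call the closures of these $d$ intervals \emph{bands}. For a finite union of intervals $S\subset\hat E$, the measure $\mu_S$ is the balayage of $\mu_{\hat E}$ onto $S$, and
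\begin{equation}\label{eq:balayage}
G_S(x)-G_{\hat E}(x)=\int G_S(x,y)\,d\mu_{\hat E}(y).
\end{equation}

By compactness, Problem \ref{prob} has an extremal polynomial $P$, which we take real with $P(x)=L_{n,\delta}(x)$. Suppose this value exceeds $1$, and let $E$ be the set $\{t\in[-1,1]:|P(t)|\le1\}$ with isolated points removed. Then $|E|=2-2\delta$, since otherwise $(1+\epsilon)P$ would be admissible, and Theorem \ref{thm:structure} applies to $P$ and $E$.

\begin{lemma}\label{lem:variation}
Let $P$ and $E$ be as above, $P'(c)=0$, $|P(c)|>1$, and $v(z)=(z-x)\big(\frac{\tau_0}{c-z}+\tau\big)$ with real $\tau_0,\tau$. Then
\begin{equation}\label{eq:variation}
\int_Ev'(t)\,dt\le\mathbf 1_E(1)\max\{v(1),0\}+\mathbf 1_E(-1)\max\{-v(-1),0\}.
\end{equation}
In particular, if $x\le c<1$, then
\begin{equation}\label{eq:sparse}
(c-x)\int_E\frac{dt}{(c-t)^2}\le\min\Big\{1,\frac{2\delta}{1-x}\Big\},
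\end{equation}
and the reflected inequality holds if $-1<c\le x$.
\end{lemma}

\begin{proof}
The polynomial $vP'$ has degree at most $n$. It vanishes at $x$ and at all double zeros of $P^2-1$. Choose $Q$ of degree less than $n$ vanishing at these double zeros, with $Q(x)=1$. For $\eta>0$ put
\[
P_\epsilon=\frac{P-\epsilon vP'+\epsilon\eta Q}{1+M\epsilon^2}.
\]
If $M$ is large and $\epsilon>0$ is small, then $|P_\epsilon|\le1$ near the double zeros and $P_\epsilon(x)>P(x)$. A simple zero $e$ of $P^2-1$ moves by $\epsilon v(e)+O(\epsilon\eta+\epsilon^2)$. Hence the measure of $\{|P_\epsilon|\le1\}\cap[-1,1]$ is at least $|E|+\epsilon V+O(\epsilon\eta+\epsilon^2)$, where $V$ is the left side of \eqref{eq:variation} minus the right side. Extremality of $P$ forces $V\le0$.

Take $\tau_0=1$ and $\tau=0$ or $\tau=1/(1-x)$. Then $v(1)\le0$ and $-v(-1)\le1+\tau(1+x)$, which gives \eqref{eq:sparse}.
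\end{proof}

\subsection{The Green function as the gap is moving}\label{sec:two}

Put $a=\alpha-\delta$, $b=\alpha+\delta$ and $\Delta(z)=(1-z^2)(z-a)(b-z)$. The function $G=G_{E(\alpha,\delta)}$ is the real part of
\[
\Theta(z)=\int_a^z\frac{c-\xi}{\sqrt{\Delta(\xi)}}\,d\xi,\qquad z\in(\bbC\setminus\bbR)\cup(a,b),
\]
where $c$ is fixed by $\Theta(b)=0$. There are unique $\kappa\in(0,1)$ and $p\in(-1,1)$ such that
\[
z=\frac{p-\kappa s}{1-rs},\qquad r:=\kappa p,
\]
maps $s=1/\kappa,\,1,\,-1,\,-1/\kappa$ to $z=-1,\,a,\,b,\,1$. One has
\begin{equation}\label{eq:param}
\delta=\frac{\kappa(1-p^2)}{1-r^2},\qquad\alpha=\frac{p(1-\kappa^2)}{1-r^2},\qquad\frac{\alpha-z}{\delta}=\frac{s-r}{1-rs}.
\end{equation}
Let $\bK,\bE$ be the complete elliptic integrals of modulus $\kappa$, and set
\[
dU=\frac{ds}{\sqrt{(1-s^2)(1-\kappa^2s^2)}},\quad W(s)=\sqrt{\frac{1-\kappa^2s^2}{1-s^2}},\quad Z(s)=\int_0^s\Big(1-\kappa^2u^2-\frac\bE\bK\Big)dU(u).
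\]
Thus $s=\sn U$ and $Z$ is Jacobi's zeta function. Also $dz/\sqrt\Delta=-\sqrt{\kappa/\delta}\,dU$ and $W=\sqrt{\kappa\delta}\,(1-z^2)/\sqrt\Delta$. Jacobi's formula for the complete integral of the third kind \cite[Chapter 22]{WW} reads, for $|s|<1$,
\begin{equation}\label{eq:lambda}
Z(s)=\frac{\kappa^2s\lambda(s)}{W(s)},\qquad\lambda(s):=\frac1\bK\int_0^1\frac{(1-\kappa^2s^2)u^2}{1-\kappa^2s^2u^2}\,dU(u).
\end{equation}
The function $\lambda$ decreases in $s^2$ from $\lambda_0=(1-\bE/\bK)/\kappa^2$ to $\lambda(1)=1-\lambda_0$; for the last equality substitute $\bK-U$ for $U$. As the mean of $u^2$, the number $\lambda_0\ge1/2$ increases with $\kappa$. It equals $0.543\ldots$ at $\kappa^2=1/2$.

The condition $\Theta(b)=0$ gives $\zeta:=(c-\alpha)/\delta=r(1-\lambda(p))$, and in the gap
\begin{equation}\label{eq:Gamma}
G=\sqrt{\kappa\delta}\;\Gamma(\kappa,p,s),\qquad\Gamma(\kappa,p,s)=\int_s^1\Big(\zeta+\frac{u-r}{1-ru}\Big)dU(u).
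\end{equation}
The harmonic measure of $[-1,a]$ is $\frac12+\Re U/(2\bK)$. Evaluating it at $z=\infty$, that is, at $s=1/r$, we find
\begin{equation}\label{eq:omega}
p=-\cd(2\bK\omega),\qquad\delta=\kappa\sn^2(2\bK\omega).
\end{equation}

Next we differentiate $G$ with respect to an endpoint $e$ of the set. The derivative $\pd_eG$ is harmonic off the set, including at $\infty$, vanishes on the set away from $e$, and differs from $-\Re\Theta'$ by a bounded function near $e$. These properties determine it. The real parts of
\[
M_a=(1+s)W-Z,\qquad M_b=(1-s)W+Z,\qquad M_1=\kappa(1-\kappa s)/W+Z
\]
have the same properties for $e=a,b,1$, up to a constant factor. So in the gap the quantities $\Lambda_e=|\pd_eG|$ are
\begin{equation}\label{eq:Lambda}
\begin{gathered}
\Lambda_a=-\pd_aG=\frac{\tau_aM_a}{2\sqrt{\kappa\delta}},\qquad\Lambda_b=\pd_bG=\frac{\tau_bM_b}{2\sqrt{\kappa\delta}},\qquad\Lambda_1=-\pd_1G=\frac{(1-c)\sqrt{\kappa\delta}\,M_1}{2\kappa(1-a)(1-b)},\\
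\tau_a=\frac{c-a}{1-a^2}=\frac{\kappa(1+\zeta)(1-r)}{(1-\kappa^2)(1+r)},\qquad\tau_b=\frac{b-c}{1-b^2}=\frac{\kappa(1-\zeta)(1+r)}{(1-\kappa^2)(1-r)}.
\end{gathered}
\end{equation}
Introduce
\[
\rho=\frac{2r}{1+r^2},\qquad h=\frac{\tau_b-\tau_a}{\tau_b+\tau_a}=\frac{\rho-\zeta}{1-\rho\zeta},\qquad\nu=\frac{\kappa^2}{1-\kappa^2},\qquad\beta=\lambda_0\nu .
\]
Then $\pd_\alpha\Theta=\frac{\tau_a+\tau_b}{2\sqrt{\kappa\delta}}[(h-s)W+Z]$. On the upper side of $(-\infty,-1)$ we have $\Im\Theta=\pi\omega$ and, by Legendre's relation, $\Im Z=\pi/(2\bK)$. Therefore
\begin{equation}\label{eq:first}
\omega'(\alpha)=\frac{\tau_a+\tau_b}{4\bK\sqrt{\kappa\delta}}>0,\qquad\pd_\omega\Theta=2\bK\big[(h-s)W+Z\big].
\end{equation}
The $s$-derivative of the last bracket is $-[(1-\kappa^2)s(s-h)+(1-s^2)\bE/\bK]/[(1-s^2)^2W]$. It is negative for $|s|<1$, because $\bE/\bK\ge1-\kappa^2$. Thus, as in \cite[Section 4.2]{EY},
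\begin{equation}\label{eq:mixed}
\pd_x\pd_\omega F>0\ \text{ in the gap, and $\pd_\omega F(\omega,\cdot)$ increases there from $-\infty$ to $+\infty$.}
\end{equation}

To compute the second derivative, move the gap with velocity $\dot\alpha=\delta(1-r^2)/(1+r^2)$. Here a dot denotes the derivative in a time variable $t$, with $\delta$ and $z$ fixed. From \eqref{eq:param} and \eqref{eq:first},
\begin{equation}\label{eq:flow}
\begin{gathered}
\dot\kappa=\rho\kappa,\qquad\dot p=\frac{\kappa(1-p^2)}{1-\kappa^2},\qquad\dot s=1-\rho s+\nu(1-s^2),\\
\dot r=(1-r^2)\Big(\nu+\frac{\rho r}2\Big),\qquad\dot\omega=\frac{\sqrt{\kappa\delta}\,(1-\rho\zeta)}{2\bK(1-\kappa^2)}.
\end{gathered}
\end{equation}
Write $h=\tanh H$ and $\zeta=\tanh Y$, so that $H+Y=2\artanh r$ and both $H$ and $Y$ have the sign of $r$. Write $s=\tanh\Sigma$ if $|s|<1$, $s=\coth\Sigma$ if $|s|>1$, and put $X=2\Sigma-2H-Y$.

\begin{lemma}\label{lem:second}
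For real $z$ outside $E(\alpha,\delta)$,
\begin{gather}
\frac{d}{dt}\,\pd_\omega G=-\frac{\bK W\cN}{\cosh H\cosh(H+Y)},\label{eq:second}\\
\cN:=\pm\cosh X+\frac{1-\sinh^2Y}{\cosh H}-4\beta\cosh Y-2(1+2\nu)h\sinh Y .\label{eq:N}
\end{gather}
The upper sign applies in the gap, the lower sign outside $[-1,1]$, and $W>0$ in both cases.
\end{lemma}

The flow of $(\kappa,p,s)$, the identity \eqref{eq:second} with $\pd_\omega G$ given by \eqref{eq:first}, the function $\Gamma>0$ and the ratios of the $\Lambda_e$ all extend continuously to
\[
\cM=\{(\kappa,p,s):\ 0\le\kappa<1,\ |p|\le1,\ |s|<1\}.
\]
We call a point of $\cM$ \emph{critical} if $(h-s)W+Z=0$, that is, if $\Lambda_a/\Lambda_b=1$.

\begin{lemma}\label{lem:estimates}
The following holds on $\cM$.
\begin{enumerate}
\item[(i)] At a critical point with $\cN\ge0$ one has $\beta<0.52$, and hence $\kappa^2<1/2$.
\item[(ii)] At a critical point with $\beta<0.52$ and $r>0$ one has $\dot\cN<0$.
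\item[(iii)] If $\kappa^2\le1/2$, then $\Lambda_1/\Lambda_b<1$ and $\Lambda_{-1}/\Lambda_a<1$.
\end{enumerate}
\end{lemma}

Lemmas \ref{lem:second} and \ref{lem:estimates} are proved in the Appendix. For any set of two intervals, its parameters $(\kappa,p,s)$ are those obtained after an affine map of its convex hull onto $[-1,1]$.

\subsection{Convexity in the harmonic measure}

\begin{lemma}\label{lem:convex}
For $|x|<1$ the function $F(\omega,x)^2+\pi^2\omega^2$ is convex in $\omega\in[0,1]$.
\end{lemma}

\begin{proof}
For real $|y|>1$, \eqref{eq:N} gives $\cN\le-4\beta<0$. Hence $G(y)$ is a positive convex function of $\omega$, and so is $G(y)^2$.

The function $\Theta$ takes opposite imaginary values on the two sides of $[-1,a]$ and of $[b,1]$. So $\Theta^2$ is analytic in $\Omega=(\bbC\setminus\bbR)\cup(-1,1)$, and on $(-1,1)$ it is real with $F^2=\max\{\Theta^2,0\}$. The boundary values of $\Re\Theta^2$ are $G^2-\pi^2\omega^2$ on $(-\infty,-1]$ and $G^2-\pi^2(1-\omega)^2$ on $[1,\infty)$, and $\Theta^2=O(\log^2|z|)$ at infinity. If $\varpi$ is the harmonic measure of $\Omega$ at $x$, which does not depend on $\omega$, then
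\[
\Theta(x)^2+\pi^2\omega^2=\int G(y)^2\,d\varpi(y)+\pi^2(2\omega-1)\,\varpi([1,\infty)).
\]
This is convex on $(0,1)$, and so is its maximum with $\pi^2\omega^2$. Finally, $F(\cdot,x)$ is continuous on $[0,1]$.
\end{proof}

\section{Reduction to two intervals}

In this section $E\subset[-1,1]$ is a finite union of nondegenerate closed intervals, $x\notin E$, and $E_-$, $E_+$ are the parts of $E$ to the left and to the right of $x$. The idea of preserving log-convexity under iterated balayage, used in the next proof, comes from the work of Benko, Dragnev and Totik on harmonic densities \cite{BDT}.

\begin{lemma}\label{lem:slide}
There are finitely many sets $S^i=S^i_-\cup S^i_+$ and weights $\theta_i>0$, $\sum\theta_i=1$, such that $S_\pm^i$ is an interval of length $|E_\pm|$ in the convex hull of $E_\pm$ (empty if $E_\pm$ is), and
\[
G_E(x)\le\sum_i\theta_iG_{S^i}(x),\qquad\int_{E_\pm}t\,dt=\sum_i\theta_i\int_{S_\pm^i}t\,dt .
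\]
\end{lemma}

\begin{proof}
Let $I$ be a gap of $E$ with endpoints $e,e'$; the complement $I_0$ of the convex hull of $E$ counts as one gap. The harmonic measure of $(\bbC\setminus\bbR)\cup I$ at $y\in I$ has the density
\[
k_I(y,y')=\frac1{\pi|y-y'|}\sqrt{\frac{(y-e)(y-e')}{(y'-e)(e'-y')}},\qquad y'\in\bbR\setminus I.
\]
It is log-convex in $y'$ on each component of $\bbR\setminus\overline I$. For a function $u$ on $\bbR\setminus E$ put
\[
Tu(y)=\int_{\bbR\setminus(E\cup I)}k_I(y,y')u(y')\,dy',\qquad y\in I.
\]
Then $G_E=u_0+TG_E$, where $u_0$ is the Green function of the complement of the convex hull. The function $G_E-u_0$ is bounded. Also $\sup T1<1$, since $T1<1$ is continuous and tends to zero at the ends of each gap. Hence $G_E=\sum_{k\ge0}T^ku_0$.

Now translate by $\tau$ one bounded gap $I$ not containing $x$, keeping the other gaps fixed. Each $T^ku_0(x)$ is a sum of integrals of products of kernels. Shift the variables which range over $I$ by $\tau$. Then the factors depending on $\tau$ have the form $k_{I'}(y',y+\tau)$ or $k_I(y,y'-\tau)$, with $y\in I$ and $y'$ in another gap $I'$. They are log-convex in $\tau$, hence so are their products. Thus $G_E(x)$ is convex in $\tau$, whereas the first moments of $E_\pm$ are affine in $\tau$.

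At each end of the range of $\tau$, an interval next to $I$ shrinks to a point. Deleting this interval only increases the Green function, and the resulting set has fewer components. The lemma follows by induction.
\end{proof}

\begin{theorem}\label{thm:green}
If $|E|=2-2\delta$, then $G_E(x)\le\Phi_\delta(x)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:slide} it suffices to consider $S=[e_-,a]\cup[b,e_+]\subset[-1,1]$ with $a\le x\le b$ and $|S|=2-2\delta$, where a degenerate interval is ignored. On this compact family $G_S(x)$ is upper semicontinuous, so there is a maximizer. If it is a single interval, then $G_S(x)\le\max\{F(0,x),F(1,x)\}$.

Otherwise, $G_S(x)$ is maximal under translations of $(a,b)$. By \eqref{eq:first} and \eqref{eq:second} the parameters of $S$ form a critical point with $\cN\ge0$. By Lemma \ref{lem:estimates}(i) and (iii), moving either interval away from $x$ increases $G_S(x)$. So $e_\pm=\pm1$ and $G_S(x)\le\Phi_\delta(x)$.
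\end{proof}

For polynomials of small degree the analogous statement is false.

\begin{example}\label{ex}
Let $n=3$, $x=0$, and let $\delta>1/2$ be sufficiently close to $1/2$. We claim that no Remez or Akhiezer polynomial is extremal. For $t>1$ put
\[
P_t(z)=\frac{2u^2(1+t+t^2-u)}{t^2(1+t)^2}-1,\qquad u=\frac{1+t}{1-\delta}(z+1)-t .
\]
Then $|P_t|\le1$ precisely for $u\in[-t,1+t]\cup[t+t^2,1+t+t^2]$. In the variable $z$ this set has measure $2-2\delta$ and starts at $-1$. It lies in $[-1,1]$ for $t\le t_\delta=\frac{1+\delta}{1-\delta}$, and it ends at $1$ for $t=t_\delta$. When $\delta=1/2$,
\[
t_\delta=3,\qquad P_t(0)+1=\frac{2(2+t)^2(t-1)}{t^2(t+1)},\qquad P_3(0)=\frac{16}9,\qquad\pd_t\log(P_t(0)+1)\big|_{t=3}=-\frac1{60}.
\]
So for our $\delta$ we have $L_{3,\delta}(0)>P_{t_\delta}(0)>1.775$. The Remez polynomials are close to $1$ at the origin and are not extremal.

Suppose that $A=A_{3,\alpha,\delta}$ is extremal, with $\alpha\ge0$. If $|A|\le1$ in a neighbourhood of $1$ or of $-1$, then $A((1+\epsilon)z)$ is also extremal. But it is bounded by $1$ on a subset of $[-1,1]$ of measure at least $(2-2\delta+\epsilon)/(1+\epsilon)>2-2\delta$, which is impossible. Hence $E(\alpha,\delta)$ is a union of bands. If there are three bands, then $\omega=2/3$ and $A=P_{t_\delta}$, which is not extremal. If there are two, then $A(a)=A(b)=1$, $A(\pm1)=-1$ and $A'(-1)>0$. Interpolation gives
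\[
A'(-1)=1+\frac{4(1+\alpha)}{(1+a)(1+b)}-\frac{(1+a)(1+b)}{(1-a)(1-b)},\qquad A(0)\big|_{\delta=1/2}=1+\frac{6+8\alpha^2}{9-4\alpha^2}.
\]
The first expression decreases in $\alpha$ and is negative at $\alpha=0.29$, $\delta=1/2$. So $\alpha<0.29$, and then $A(0)<1.775$, a contradiction.
\end{example}

\section{Asymptotics}

\subsection{The asymptotic diagram}

\begin{proof}[Proof of Theorem \ref{thm:envelope}]
By \eqref{eq:mixed}, $\pd_\omega F$ has exactly one zero $x(\alpha)$ in the gap, and $x(\alpha)$ is odd and real analytic. Let $\cN^*(\alpha)$ be the value of $\cN$ at this zero. By \eqref{eq:second}, $x'(\alpha)$ has the sign of $\cN^*(\alpha)$.

Suppose $\cN^*(\alpha)=0$ with $\alpha>0$. Then $x'(\alpha)=0$, so $\frac{d}{dt}\cN^*=\dot\cN<0$ by Lemma \ref{lem:estimates}(i) and (ii). Since $\kappa\to1$ as $\alpha\to1-\delta$, we also have $\cN^*<0$ near $1-\delta$. Hence there is $\alpha_1\in[0,1-\delta)$ such that
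\[
\cN^*>0\ \text{ on }(0,\alpha_1),\qquad\cN^*<0\ \text{ on }(\alpha_1,1-\delta).
\]
If $\alpha_1>0$, then $\dot\cN\ne0$ at $\alpha_1$, which is therefore an inflection point of $F(\cdot,x(\alpha_1))$. Thus a positive interior local maximum of $F(\cdot,x)$ can occur only at $\alpha=0$ or at $|\alpha|<\alpha_1$. As $x(\alpha)$ increases strictly on $[-\alpha_1,\alpha_1]$, there is at most one such maximum for each $x$, and none for $|x|>x(\alpha_1)$.

For $x\ge0$ we have $F(0,x)\le F(1,x)$. So the closed set $\{x\in[0,1):\Phi_\delta(x)=F(1,x)\}$ contains $(x(\alpha_1),1)$. It lies to the right of $1-2\delta$, since $\Phi_\delta>0$. By \eqref{eq:mixed}, $F(1,\cdot)-F(\omega,\cdot)$ increases on the intersection of the two gaps. Hence the set is an interval $[x_s,1)$. This proves (i) and the uniqueness in (ii).

For $x=0$ the only possible interior local maximum is $\alpha=0$, where $F=\artanh\delta$. So $\Phi_\delta(0)=\max\{\artanh\delta,F(1,0)\}$. The second term is the maximum exactly when $\delta/(1-\delta)\ge(1-\delta^2)^{-1/2}$, that is, when $\delta\ge\delta_*$. This is (iii).

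At $\alpha=0$ we have $\kappa=\delta$ and $\cN^*=2-4\beta$, which is positive for $\delta<\delta_*$. So $\cN^*>0$ at every maximizer in (ii), and the rest of (ii) follows from \eqref{eq:second} and \eqref{eq:mixed}.

Finally, for $0\le x<x_s$ the maximizer has $p\ge0$, hence $s\ge h\ge r$ by \eqref{eq:lambda}. Then $c-x=\delta\big(\zeta+\frac{s-r}{1-rs}\big)\ge0$, and $\Phi_\delta'(x)=(c-x)/\sqrt{\Delta(x)}\ge0$. On $[x_s,1]$ the monotonicity is clear.
\end{proof}

\subsection{Two-sided bounds}

\begin{proof}[Proof of \eqref{eq:bounds}]
Let $P$ be extremal; we may assume $P(x)>1$. Theorems \ref{thm:structure} and \ref{thm:green} give
\[
\operatorname{arccosh}L_{n,\delta}(x)=d\,G_{\hat E}(x)\le nG_E(x)\le n\Phi_\delta(x).
\]
For $|x|\ge x_s$ a Remez polynomial attains this bound. For $|x|<x_s$, the convex function of Lemma \ref{lem:convex} lies above its tangent at $\omega_x$, which means that
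\[
F(\omega,x)^2\ge\Phi_\delta(x)^2-\pi^2(\omega-\omega_x)^2 .
\]
Take for $\omega$ the fraction $j/n$ nearest to $\omega_x$ and use \eqref{eq:trivial}.
\end{proof}

The sharpness of $\pi^2/4$ is proved at the end of Section \ref{sec:exact}.

\section{The exact solution}\label{sec:exact}

\subsection{Reduction to Akhiezer polynomials}

\begin{proposition}\label{prop:reduction}
There is an absolute constant $C_0$ such that $L_{n,\delta}(x)$ is attained on a Remez or an Akhiezer polynomial whenever $n\Phi_\delta(x)\ge C_0$.
\end{proposition}

\begin{proof}
Suppose there is a sequence of counterexamples $(n,\delta,x)$ with $n\Phi\to\infty$, where $\Phi=\Phi_\delta(x)$. We suppress the index and pass to subsequences freely. The symbols $o$, $O$, $\lesssim$ and $\asymp$ refer to this sequence. Necessarily $|x|<x_s$, so $\delta<\delta_*$. Let $P$, $E$, $\hat E$ belong to an extremal polynomial, and put $m_\pm=|E_\pm|$. By \eqref{eq:bounds},
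\begin{equation}\label{eq:near}
G_E(x)\ge G_{\hat E}(x)\ge\Phi-\frac{\pi^2}{4n^2\Phi}=(1-o(1))\Phi .
\end{equation}

We first record the effect of a small additional set. Let $S$ be a finite union of intervals, and let $J\ni x$ be an interval with $|J|\lesssim\delta\lesssim\dist(J,S)$. Let $D\subset J$ be a finite union of intervals with $0<|D|=o(\delta)$. Then
\begin{equation}\label{eq:dust}
G_S(x)-G_{S\cup D}(x)\gtrsim\frac{G_S(x)}{\log(\delta/|D|)},\qquad G_S(x,y)\gtrsim1\quad(y\in J).
\end{equation}
Indeed, take a complex neighbourhood of $J$ of radius $\asymp\delta$ which misses $S$, and let $g_0$ be its Green function. Then $G_S(x,y)\ge g_0(x,y)\gtrsim1$ on $J$. By Harnack's inequality, $G_S-G_{S\cup D}=G_S\gtrsim G_S(x)$ on $D$. The potential $\int_Dg_0(\cdot,y)\,dy$ is $\lesssim|D|\log(\delta/|D|)$ everywhere and $\gtrsim|D|$ at $x$. The maximum principle now gives the first estimate.

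\smallskip
\emph{Step 1: $m_\pm\gtrsim\delta$.} Suppose that $m_+=o(\delta)$, say. Lemma \ref{lem:slide} provides $S=S_-\cup S_+$ with $G_S(x)\ge G_E(x)$. Since $S_-\subset[-1,x)$, we have $1-x\le3\delta$.

This implies $\Phi\gtrsim\sqrt\delta$. For $\delta\ge1/4$ it is clear. For $\delta<1/4$, the monotonicity of $\Phi_\delta$ gives $\Phi\ge G_{E(\alpha,\delta)}(\alpha)$ with $\alpha=1-3\delta$, and \eqref{eq:Gamma} applies with $s=r$ and $\kappa$ bounded away from $0$ and $1$. On the other hand, $G_S(x)\le G_{S_-}(x)\lesssim\dist(x,S_-)^{1/2}$. By \eqref{eq:near}, $\dist(x,S_-)\gtrsim\delta$.

Prolonging $S_-$ to the right by $m_+$ therefore shows that $G_{S_-}(x)\le(1+O(m_+/\delta))F(1,x)$. If $m_+>0$, then \eqref{eq:dust} with $D=S_+$ and $J=[x,1]$ gives a relative decrease of order $1/\log(\delta/m_+)$, which outweighs $O(m_+/\delta)$. In either case $G_E(x)\le F(1,x)$ eventually. So a Remez polynomial is extremal, contrary to assumption.

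\smallskip
\emph{Step 2: nearly extremal pairs of intervals.} Let $S=[e_-,a]\cup[b,e_+]\subset[-1,1]$, with $a<x<b$, have components of lengths $m_\pm$, and let $G_S(x)/\Phi\to1$. We claim that the parameters of $S$ converge, along a subsequence, to a critical point of $\cM$ with $\kappa^2<1/2$, and that
\begin{equation}\label{eq:ends}
1-e_+=o(\delta),\qquad1+e_-=o(\delta).
\end{equation}

Put $\ell=b-a\le2\delta$. The identity $\big(\frac{1+\kappa}{1-\kappa}\big)^2=\big(1+\frac\ell{m_-}\big)\big(1+\frac\ell{m_+}\big)$ keeps $\kappa$ away from $1$. Translating the gap leaves $G_S(x)\le\Phi$, by Theorem \ref{thm:green}. If $|s|\to1$, then $\Gamma\to0$. As $\dot s\ge1-|\rho|$ for $|s|\le1$, running the flow \eqref{eq:flow} for a short fixed time in the appropriate direction would then multiply $G_S(x)$ by an unbounded factor. So the parameters have a limit in $\cM$. The derivative
\[
\frac d{dt}\log G_S(x)=\frac{(1-\rho\zeta)[(h-s)W+Z]}{(1-\kappa^2)\Gamma}
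\]
is continuous on $\cM$, and its primitive along the limiting trajectory has a local maximum at $t=0$. Hence the limit point is critical with $\cN\ge0$, and Lemma \ref{lem:estimates}(i) and (iii) apply to it.

By \eqref{eq:Lambda}, $\ell\Lambda_b/G_S(x)$ is a positive continuous function on $\cM$. The parameters depend continuously on $\ell/m_\pm$, $m_-/(m_-+m_+)$ and $(x-a)/\ell$. So translating $[b,e_+]$ to the right by $\epsilon\ell$, with $\epsilon$ small and fixed, increases $\log G_S(x)$ by an amount $\gtrsim\epsilon$. The translated set cannot lie in $[-1,1]$, by Theorem \ref{thm:green}. This proves the first relation in \eqref{eq:ends}, and the second is symmetric.

\smallskip
\emph{Step 3: $E$ has two components.} Let $E^*=[-1,a^*]\cup[b^*,1]$ have components of lengths $m_\pm$, and let $S^i$ be the sets of Lemma \ref{lem:slide}. Step 2 applies to the one with the largest Green function. Hence the parameters of $E^*$ converge to a critical point with $\kappa^2<1/2$, and $x-a^*\asymp b^*-x\asymp\delta$.

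By \eqref{eq:near} and Theorem \ref{thm:green}, the sets $S^i$ with $G_{S^i}(x)\le(1-\eta)\Phi$ have total weight $o(1)$ for every $\eta>0$. So Step 2 gives $\sum\theta_i(1-\max S^i)=o(\delta)$. Consequently,
\[
1-\max E=o(\delta),\qquad|E_+\setminus E_+^*|^2\le\int_{E_+^*}t\,dt-\int_{E_+}t\,dt=o(\delta m_+).
\]
If $m_+=O(\delta)$, we conclude that $|E_+\setminus E_+^*|=o(\delta)$. If $m_+/\delta\to\infty$, then $\delta\to0$ and $\int_E(c-t)^{-2}dt\gtrsim1/\delta$ for all $c\in(-1,1)$. Each bounded gap of $E$ contains a zero $c$ of $P'$, and for $c>x$ inequality \eqref{eq:sparse} gives $c-x\lesssim\delta^2/m_+=o(\delta)$. So $E_+$ is one interval together with a subset of $[x,x+o(\delta)]$, and the same conclusion holds. Arguing likewise for $E_-$, we obtain $|E\,\triangle\,E^*|=o(\delta)$.

If a zero $c$ of $P'$ in a bounded gap of $E$ had $\dist(c,E^*)=o(\delta)$, then $|c-x|\int_E(c-t)^{-2}dt$ would tend to infinity, contradicting \eqref{eq:sparse}. So these zeros lie in an interval $J\subset(a^*,b^*)$ with $x\in J$ and $\dist(J,E^*)\gtrsim\delta$. Thus $E=S\cup D$, where $S$ consists of the two outermost components and has endpoints within $o(\delta)$ of those of $E^*$, while $D\subset J$ and $|D|=o(\delta)$.

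Suppose $D\ne\emptyset$. Then $D$ contains a band, so $\mu_{\hat E}(D)\ge1/n$. By \eqref{eq:balayage} and \eqref{eq:dust},
\[
G_S(x)-G_{\hat E}(x)\gtrsim\frac1n+\frac{\Phi}{\log(\delta/|D|)} .
\]
Prolonging the right interval of $S$ to the left by $|D|$ and using Theorem \ref{thm:green}, we get $G_S(x)\le(1+O(|D|/\delta))\Phi$. Hence $\Phi-G_{\hat E}(x)\gtrsim1/n$. This contradicts \eqref{eq:near}, because $n\Phi\to\infty$.

\smallskip
\emph{Step 4: $E$ contains $\pm1$.} Now $E=[e_-,a]\cup[b,e_+]$, and Step 2 applies to $E$. Suppose $e_+<1$. Let $c$ and $\hat c$ be the points of maximum of $G_E$ and $G_{\hat E}$ in $(a,b)$. The function $G_E-G_{\hat E}\ge0$ is harmonic in the disc with diameter $(a,b)$ and is $o(\Phi)$ at $x$. By Harnack's inequality and \eqref{eq:Gamma}, after rescaling the gap, $G_E/\Phi$ and $G_{\hat E}/\Phi$ have the same limit, which has a single maximum. So $\hat c-c=o(\delta)$, while $c-a\asymp b-c\asymp\delta$. Put
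\[
v(z)=\frac{(z-x)(z-e_-)}{z-c},\qquad\hat v(z)=\frac{(z-x)(z-e_-)}{z-\hat c}.
\]
Lemma \ref{lem:variation} gives $\int_E\hat v'\le0$. At $a,b,e_+$ we have $v=O(1)$ and $\hat v-v=o(1)$, so $\int_Ev'\le o(1)$.

On the other hand, $\sum_ev(e)\pd_eG_E=-\Re(v\Theta')$, where $e$ runs over the endpoints and $\Re\Theta=G_E$. Indeed, both sides are harmonic off $E$, vanish on $E$ away from the endpoints, and have the same singularities. At $z=x$ this reads $\Lambda_bv(b)=\Lambda_av(a)+\Lambda_{e_+}v(e_+)$. Therefore
\[
\int_Ev'=v(a)-v(b)+v(e_+)=\Big(1-\frac{\Lambda_{e_+}}{\Lambda_b}\Big)v(e_+)+\Big(1-\frac{\Lambda_a}{\Lambda_b}\Big)v(a).
\]
The last term is $o(1)$, since the limit point is critical. The preceding one is $\gtrsim1$, by Lemma \ref{lem:estimates}(iii) and $v(e_+)\asymp1$. This contradiction shows that $e_+=1$, and likewise $e_-=-1$. So $P$ is an Akhiezer polynomial, contrary to assumption.
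\end{proof}

\subsection{Proof of the main theorem}

In this subsection all implied constants are absolute.

\begin{proof}[Proof of \eqref{eq:exact}]
Let $n\ge\pi/(2\delta^2)+C$ with $C$ large, and write $\Phi=\Phi_\delta(x)$. Then $n\Phi\ge n\delta\ge\sqrt{2\pi C}$. By Proposition \ref{prop:reduction} we may assume that $P=A_{n,\alpha,\delta}$ is extremal. Put $E=E(\alpha,\delta)$, $F=F(\omega,x)$ and $P(x)=\cosh f$. By Theorem \ref{thm:structure} and symmetry we may assume that $\hat E\setminus E$ lies in $(1,\infty)$, within one band. The measure
\[
\chi=d\,\mu_{\hat E}|_{\hat E\setminus E}+(n-d)\,\boldsymbol\delta_\infty
\]
on $(1,\infty]$, where $\boldsymbol\delta_\infty$ is the unit mass at infinity, has total mass at most $1$.

Let $w(y)$ be the harmonic measure of $[-1,a]$ at $y$. It increases from $0$ to $\omega$ on $[1,\infty]$. Write $G_E(x,y)=g(w(y))$. The number $j=d\,\mu_{\hat E}([-1,a])$ is an integer, and balayage gives
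\[
nF-f=\int g(w)\,d\chi,\qquad n\omega=j+\phi,\qquad\phi=\int w\,d\chi\in[0,\omega].
\]
If $\phi=0$, then $\chi=0$ and \eqref{eq:exact} holds. Suppose $\phi>0$. By \eqref{eq:trivial} and Lemma \ref{lem:convex},
\[
f^2\ge(1-\phi)n^2F\big(\tfrac jn,x\big)^2+\phi n^2F\big(\tfrac{j+1}n,x\big)^2\ge n^2F^2-\pi^2\phi(1-\phi).
\]
Consequently,
\begin{equation}\label{eq:key}
2f\int g(w)\,d\chi\le\pi^2\phi(1-\phi).
\end{equation}
We show that this forces $n\le\pi/(2\delta^2)+O(1)$.

The integrand in \eqref{eq:Gamma} is increasing. So a Green function with pole in one gap is, on the other gap, a concave function of the harmonic measure. By M\"obius invariance this applies to $g$. Since $g(0)=0$ and $g(\omega)=F$, we get $\int g\,d\chi\ge\phi F\ge\phi f/n$. Now \eqref{eq:key} gives $f^2\le\pi^2n/2$, and \eqref{eq:bounds} gives $n\Phi^2\le6$. It follows that $\delta^2\le6/C$ is small, $n\asymp\delta^{-2}$ and $\Phi\le2\delta$.

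For small $\kappa$ the integrand in \eqref{eq:Gamma} is $u+r(u^2-\frac12)+O(\kappa^2)$. Hence, uniformly in $p$ and $s$,
\begin{equation}\label{eq:small}
\Gamma(\kappa,p,s)=\sqrt{1-s^2}\,\big(1+O(\kappa|s|+\kappa^2)\big).
\end{equation}
For $|\alpha|\le0.95$, formulas \eqref{eq:param} give $\kappa=\frac{\delta}{1-\alpha^2}(1+O(\delta^2))$ and $x-\alpha=O(\delta|s|+\delta^2)$. So
\begin{equation}\label{eq:bulk}
G_{E(\alpha,\delta)}(x)=\frac{\delta\sqrt{1-s^2}}{\sqrt{1-x^2}}\big(1+O(\delta|s|+\delta^2)\big).
\end{equation}
Centering the gap at a point $|y|\le0.9$, we find $\Phi_\delta(y)\ge\delta(1-y^2)^{-1/2}(1-O(\delta^2))$. In particular $\Phi_\delta(0.9)>2\delta$, so $|x|<0.9$ by monotonicity. Thus \eqref{eq:bulk} applies to our set $E$, and $1-\phi\ge1-\omega\gtrsim1$ by \eqref{eq:omega}. By \eqref{eq:bounds},
\begin{equation}\label{eq:f}
F\ge\frac fn\ge\Phi\,(1-O(\delta^2))\ge\frac{\delta}{\sqrt{1-x^2}}(1-O(\delta^2)).
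\end{equation}
Comparison with \eqref{eq:bulk} yields $s=O(\delta)$. By M\"obius invariance, \eqref{eq:Gamma} and \eqref{eq:omega},
\[
g(w)=\kappa\sn(2\bK w)\,\Gamma\big(\kappa,-\cd(2\bK w),s\big).
\]
Since $\kappa\ge\delta$, \eqref{eq:small} shows that
\begin{equation}\label{eq:g}
g(w)\ge(1-O(\delta^2))\,\delta\sin\pi w\ge(1-O(\delta^2))\,\pi\delta\,w(1-w).
\end{equation}

Next we show that $w\le\phi+O(1/n)$ on the support of $\chi$. If $d=n-1$, then $w=\phi$ there. Otherwise the support is an interval $[y_1,y_2]$. As $\hat E\subset[-1,y_2]$,
\[
\frac1n\ge\mu_{\hat E}([y_1,y_2])\ge\mu_{[-1,y_2]}([y_1,y_2])\gtrsim\sqrt{\frac{y_2-y_1}{y_2}} .
\]
Moreover, $w'(y)=\sqrt{\delta/\kappa}\,/(2\bK\sqrt{\Delta(y)})\lesssim1/(y\sqrt{y^2-1})$. So $w(y_2)-w(y_1)=O(1/n)$. Finally $w(y_1)\le\phi$, because either $y_1=1$, or $[y_1,y_2]$ is a whole band and $\chi$ has mass $1$.

Integrating \eqref{eq:g} now gives $\int g\,d\chi\ge\pi\delta\,\phi(1-\phi)(1-O(\delta^2))$. With \eqref{eq:key} and \eqref{eq:f} we obtain $2n\delta^2(1-O(\delta^2))\le\pi$, that is, $n\le\pi/(2\delta^2)+O(1)$. This is a contradiction if $C$ is large enough.
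\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $n$ be odd, $3\le n\le\pi/(2\delta^2)-C$, so that $\delta$ is small. Suppose \eqref{eq:exact} holds at $x=0$. Since $L_{n,\delta}(0)>1$, there is an extremal polynomial with $\hat E=E(\alpha,\delta)$, $\omega=j/n$ and $|\alpha|<\delta$. As $n$ is odd, by symmetry we may take $\omega\ge\frac12+\frac1{2n}$. Then $c\ge\alpha>0$.

Lemma \ref{lem:variation} with $v(z)=z(1-z)/(c-z)$ gives $v(a)\le v(b)$, which is equivalent to $c(1-2\alpha)\le\delta^2-\alpha^2$. Hence $\alpha(1-\alpha)\le\delta^2$ and $\alpha\le\delta^2+O(\delta^4)$. By \eqref{eq:first}, $\omega'=\frac1\pi(1+O(\delta^2))$ on $[0,\delta]$. Therefore $\frac1{2n}\le\frac{\delta^2}\pi(1+O(\delta^2))$, that is, $n\ge\pi/(2\delta^2)-O(1)$. For large $C$ this is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and end of the proof of Theorem \ref{thm:bounds}]
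In the first and in the last statement of the corollary, the given polynomial attains the upper bound in \eqref{eq:bounds}. For $|x|<x_s$, the maximum of $F(\cdot,x)$ is unique and nondegenerate, so
\[
\max_jF(j/n,x)=\Phi_\delta(x)-\sigma(x)\|n\omega_x\|^2n^{-2}+O(n^{-3}).
\]
Together with \eqref{eq:exact} this gives \eqref{eq:asymp}.

At $x=0$ and for $\delta<\delta_*$ we have $\omega_0=1/2$. So, as $n\to\infty$ through odd values, $n^2\Phi_\delta(0)^2-(\operatorname{arccosh}L_{n,\delta}(0))^2$ tends to $\frac12\sigma(0)\artanh\delta$. By \eqref{eq:flow} and \eqref{eq:second}, $\sigma(0)=2\bK(2\bE-(1+\delta^2)\bK)/\delta$, with modulus $\delta$. Hence this limit tends to $\pi^2/4$ as $\delta\to0$.
\end{proof}

\appendix

\section{Lemmas on the second derivative}

Put $\gamma=\nu-\beta=\bE/((1-\kappa^2)\bK)-1$, so that $0\le\gamma\le\nu$.

\begin{proof}[Proof of Lemma \ref{lem:second}]
Legendre's formulas for the derivatives of elliptic integrals in the modulus give, at fixed $s$,
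\[
\kappa\,\pd_\kappa\bK=\gamma\bK,\qquad\kappa\,\pd_\kappa(\bK Z)=\nu\bE s/W .
\]
Together with \eqref{eq:flow} they yield
\[
\frac d{dt}\log(\bK W)=\rho\gamma+\frac{s(1-\rho s)}{1-s^2},\qquad\frac d{dt}(\bK Z)=\bK W\big[\nu(1-s^2)-\gamma(1-\rho s)\big].
\]
Hence, for any function $u(t)$,
\begin{equation}\label{eq:u}
\frac d{dt}\Big(\bK\big[(u-s)W+Z\big]\Big)=\bK W\Big[\dot u-\frac{(1-\rho s)(1-us)}{1-s^2}-\gamma(1-\rho u)\Big].
\end{equation}
By analytic continuation this holds outside $[-1,1]$ too. At $z=\infty$, where $s=1/r$, formula \eqref{eq:lambda} and the formula for the shift of $Z$ by the imaginary quarter period show that $\bK[(\zeta-s)W+Z]=\pm i\pi/2$ is constant. So \eqref{eq:u} and \eqref{eq:flow} give
\begin{equation}\label{eq:Ydot}
\dot Y=\frac{r(r-\zeta)}{(1+r^2)(1-\zeta^2)}+\gamma\frac{1-\rho\zeta}{1-\zeta^2},\qquad\dot H=2\nu+\rho r-\dot Y .
\end{equation}
Now take $u=h$ in \eqref{eq:u}. With $B=\cosh(H+Y)$, the lemma follows on inserting the identities
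\begin{gather*}
\rho r=1-\frac1B,\qquad\frac{1-\rho h}{1-h^2}=\frac{1-\rho\zeta}{1-\zeta^2}=\frac{\cosh H\cosh Y}B,\\
\frac{r(r-\zeta)}{(1+r^2)(1-\zeta^2)}=\frac{\cosh Y(\cosh H-\cosh Y)}{2B},\\
\frac{(1-\rho s)(1-hs)}{(1-h^2)(1-s^2)}=\frac{\cosh H(\cosh Y\pm\cosh X)}{2B}.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:estimates}]
In (i) and (ii) we may assume $p\ge0$, by the symmetry $(p,s)\mapsto(-p,-s)$. Then $0\le\zeta\le\lambda_0r$ and $r\le h\le\rho$. At a critical point $s-h=\lambda\kappa^2s/W^2$ with $\lambda=\lambda(s)\le\lambda_0$, and so $s\ge h$. For $D=\Sigma-H\ge0$ we have $X=2D-Y$ and
\[
s-h\le\tanh D=\frac{\lambda\kappa^2s}{1-(1-\lambda)\kappa^2s^2}\le\frac{\beta s}{1+\beta}.
\]
It follows that
\begin{equation}\label{eq:D}
s\le(1+\beta)h,\qquad\sinh^2D\le\frac{\beta^2s^2}{1+2\beta},\qquad\sinh2D\le\frac{2\beta\rho(1+\beta)^2}{1+2\beta}.
\end{equation}

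(i) We have $\cosh X-\cosh Y=2\sinh D\sinh(D-Y)\le2\sinh^2D$ and $1/\cosh H\le1-h^2/2$. So for $\beta\ge0.52$,
\[
\cN\le2-4\beta+s^2\Big(\frac{2\beta^2}{1+2\beta}-\frac1{2(1+\beta)^2}\Big).
\]
The right side decreases in $\beta$, and at $\beta=0.52$ it is less than $-0.08+0.05<0$. Finally, $\beta$ increases with $\kappa$ and exceeds $0.54$ at $\kappa^2=1/2$.

(ii) By \eqref{eq:Ydot}, $0<\dot Y\le\rho r/2+\gamma$, and therefore $0<\dot H<2\nu+\rho r$. Also $\sinh Y<1$, since $\zeta^2<1/2$, and $\dot\beta\ge\lambda_0\dot\nu\ge2\rho\beta$. Thus the second and the fourth terms of \eqref{eq:N} decrease, and
\[
\dot\cN\le\dot X\sinh X-8\rho\beta\cosh Y .
\]
By \eqref{eq:flow}, $\dot X=2\frac{1-\rho s}{1-s^2}-\rho r-\dot H$, where
\[
0<\frac{1-\rho s}{1-s^2}\le\frac{1-hs}{1-s^2}=1+\frac{\lambda\kappa^2s^2}{1-\kappa^2s^2}\le1+\beta .
\]
Since $\rho r\le2\nu$, we get $-6\nu\le\dot X\le2(1+\beta)$. If $X\ge0$, then $X\le2D$, and \eqref{eq:D} gives
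\[
\dot X\sinh X\le4\rho\beta\,\frac{(1+\beta)^3}{1+2\beta}<8\rho\beta .
\]
If $X<0$, then $|X|\le Y$ and $\dot X\sinh X\le6\nu\zeta\cosh Y\le6\rho\beta\cosh Y$. In both cases $\dot\cN<0$.

(iii) By symmetry it suffices to treat $\Lambda_1/\Lambda_b$. Here $0.45\le\lambda\le0.55$. From \eqref{eq:lambda} and \eqref{eq:Lambda} we get $\Lambda_1/\Lambda_b=q/q_*$, where
\[
q=\frac{M_1}{M_b},\qquad\frac1{q_*}=\frac{(1-c)(1+b)}{(1-\zeta)(1-a)}=\frac{(1+p)\big(1-r^2+\lambda(p)r(\kappa+r)\big)}{(1+r)^2\big(1-r+\lambda(p)r\big)} .
\]
For $p=-1$ the ratio vanishes. Otherwise, direct calculation gives
\begin{align*}
\frac{1-q}{1-\kappa}&=\Big(1+\kappa s+\frac{\lambda(s)\kappa^2s(1+s)}{1-\kappa s}\Big)^{-1}\ge\frac{1-\kappa}{1+(2\lambda_0-1)\kappa^2}\ge\frac{1-\kappa}{1.05},\\
\frac{1-q_*}{1-\kappa}&=\frac p{1+p}\Big(1-\frac{\lambda(p)\kappa(1+r)}{1-r^2+\lambda(p)r(\kappa+r)}\Big).
\end{align*}
The last bracket is positive, so $q<1\le q_*$ if $p\le0$. Let $p>0$. The fraction inside the bracket increases with $\lambda(p)$, and at $\lambda(p)=0.45$ its denominator is at most $1.05$. Hence
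\[
\frac{1-q_*}{1-\kappa}\le\frac{p\,(1-0.4\kappa-0.4\kappa^2p)}{1+p}\le\frac{1-0.4\kappa-0.4\kappa^2}2<\frac{1-\kappa}{1.05}.
\]
The middle step holds because $1-0.4\kappa\ge1.2\kappa^2$, which makes the expression increasing in $p$. For the last step, the difference of the two sides decreases in $\kappa$ and is positive at $\kappa=0.71$. Thus $q<q_*$.
\end{proof}

\end{document}
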